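\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\0}{\boldsymbol 0}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\fA}{\mathfrak A}

\title{Geodesics through a common vertex in exponential last passage percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In exponential last passage percolation on $\Z^2$, take $m$ geodesics that start at distance of order $n$ from the origin and are aimed at it, in non-axial directions $\rho_1\ge\dots\ge\rho_m$. We show that they all visit the origin with probability of order $n^{-2/3}\prod_{i<m}(1+n^{1/3}(\rho_i-\rho_{i+1}))^{-2}$, for both finite and semi-infinite geodesics. For $m=2$ this removes the logarithm from a theorem of Bal\'azs, Basu and Bhattacharjee and gives the lower bound that they expected at all angles. When the directions are separated by much more than $n^{-1/3}$ we find the exact asymptotics. The constant comes from a last passage problem on a finite array. We also prove that the tails of the depth and the volume of a backward sub-tree of the geodesic tree are asymptotic to constant multiples of $n^{-2/3}$ and $n^{-2/5}$.
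\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Exponential last passage percolation (LPP) is one of the few models in the KPZ class whose geodesics can be studied quantitatively. Its semi-infinite geodesics in a fixed non-axial direction coalesce into a tree \cite{FP}, and it has no non-trivial bi-infinite geodesics \cite{BBS20}. The midpoint problem \cite{BKS} asks how likely a geodesic of length $n$ is to visit a prescribed vertex. Basu and Bhatia \cite{BB} showed that the answer is of order $n^{-2/3}$. Liu \cite{Liu} found an exact formula for the one-point distribution of a finite geodesic, and its scaling limit. Martin, Sly and Zhang \cite{MSZ} described the environment around a typical vertex of a geodesic.

Bal\'azs, Basu and Bhattacharjee \cite{BBB} posed the problem for two geodesics whose directions differ by about $kn^{-1/3}$. They bounded the probability that both visit the origin by $Ck^{-2}n^{-2/3}\log|k|$, and proved a lower bound $cn^{-4/3}$ when $k$ is comparable to $n^{1/3}$ \cite[Theorem 1.4, Proposition 1.10]{BBB}. For intermediate $k$ they left open a lower bound of the form $k^{-2+o(1)}n^{-2/3}$. They also determined, up to constants, the tails of the depth and the volume of backward sub-trees. Geodesics in many directions underlie the road model of \cite{BBDH}. In the continuum, Gu, Quastel and Xian \cite{GQX} recently computed the intensity of a point process that plays the role of the depth tail for flat data. We know of no improvement of the lattice estimates of \cite{BBB}.

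Here we find the order of the intersection probability for any number of geodesics and all non-axial directions. We then compute its asymptotics, and show that the two sub-tree tails also have exact asymptotics. The main inputs are the moderate deviation estimates of \cite{LR}, the joint law of Busemann functions \cite{FS}, and convergence to the Airy process \cite{DNV} together with its comparison to Brownian motion \cite{Dau}.

\subsection{Statement of main results}
Let $(\tau_z)_{z\in\Z^2}$ be i.i.d.\ $\mathrm{Exp}(1)$ weights. The passage time $T(u,v)$ is the largest weight of an up-right path from $u$ to $v$, endpoints included, and $\Gamma_{u,v}$ is the maximising path.

\paragraph{\textbf{Notations}}
We label the direction of the vector $(\rho^2,(1-\rho)^2)$ by $\rho\in(0,1)$. Throughout, $\epsilon>0$ is fixed and the directions of our geodesics lie in $[\epsilon,1-\epsilon]$. Let $\cL_t=\{x+y=t\}$, and let $n_\rho$ be the vertex of $\cL_{2n}$ closest to the ray of direction $\rho$. The semi-infinite geodesic from $u$ in direction $\rho$ is $\Gamma^\rho_u$. The backward sub-tree $\{u:\0\in\Gamma_u^\rho\}$ has cardinality $N^\rho$, and its depth $D^\rho$ is the largest $t$ such that it meets $\cL_{-t}$. We study the events
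\[
\mathcal E^{\rm f}_\rho=\{\0\in\Gamma_{-n_\rho,n_\rho}\},\qquad
\mathcal E^{\rm s}_\rho=\{\0\in\Gamma^\rho_{-n_\rho}\},\qquad
\mathcal E^{\rm d}_\rho=\{D^\rho\ge 2n\}.
\]
We abbreviate south-west to SW, and similarly SE, NW and NE. Floor signs are mostly omitted.

\begin{theorem}\label{t:order}
For every $m\ge1$ there are $c,C,n_0>0$, depending only on $m$ and $\epsilon$, such that for $n\ge n_0$, all $\rho_1\ge\dots\ge\rho_m$ and each $\bullet\in\{{\rm f,s,d}\}$,
\[
c\ \le\ \PP\Big(\bigcap_{i=1}^m\mathcal E^\bullet_{\rho_i}\Big)\; n^{2/3}\prod_{i=1}^{m-1}\big(1+n^{1/3}(\rho_i-\rho_{i+1})\big)^2\ \le\ C .
\]
\end{theorem}

The asymptotics involve the following finite model. Let $1=\rho_0>\rho_1>\dots>\rho_m>\rho_{m+1}=0$. For $1\le l\le m$ let $\mathsf R_l\subset\Z^2$ be the rectangle with SW corner $s_l=(-(m+1-l),-l)$ and NE corner $-s_l$. Give each vertex $z=(x,y)$ of $\mathsf D_m=\bigcup_l\mathsf R_l$ the rate
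\begin{equation}\label{e:rates}
\lambda_z=\rho_{|y|}-\rho_{m+1-|x|}.
\end{equation}
The rate vanishes exactly at the corners of the rectangles. Put independent $\mathrm{Exp}(\lambda_z)$ weights at the other vertices, weight $0$ at the SW and NE corners, and Lebesgue measure on $[0,\infty)$ at each SE and NW corner. Define
\[
\kappa(\rho_1,\dots,\rho_m)=\text{the measure of }\{\text{for every $l$, the geodesic from $s_l$ to $-s_l$ visits }\0\}.
\]
We shall see that $\kappa$ is finite, and that
\begin{equation}\label{e:kappa}
\kappa(\rho)=\frac1{\rho^2}+\frac1{(1-\rho)^2},\qquad
\kappa(\rho_1,\rho_2)\sim\frac{4\kappa(\rho_1)}{(\rho_1-\rho_2)^2}\quad\text{as }\rho_1-\rho_2\to0 .
\end{equation}
Let $\fA,\fA'$ be parabolic Airy$_2$ processes and $B$ a two-sided Brownian motion of variance $2$, all independent. Set $\mathfrak S_{\rm f}=\fA+\fA'$, $\mathfrak S_{\rm s}=\fA+B$, and
\[
\mathfrak p_\bullet=\lim_{s\downarrow0}s^{-2}\,\PP\big(\sup\mathfrak S_\bullet\le\mathfrak S_\bullet(0)+s\big),\qquad
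\chi_\rho=\Big(\frac{2n}{\rho(1-\rho)(\rho^2+(1-\rho)^2)}\Big)^{1/3}.
\]

\begin{theorem}\label{t:exact}
For $\bullet\in\{{\rm f,s}\}$ the limit $\mathfrak p_\bullet$ exists in $(0,\infty)$. If $\rho_1>\dots>\rho_m$ depend on $n$ and $n^{1/3}(\rho_i-\rho_{i+1})\to\infty$ for every $i<m$, then
\[
\PP\Big(\bigcap_{i=1}^m\mathcal E^\bullet_{\rho_i}\Big)\sim\kappa(\rho_1,\dots,\rho_m)\prod_{i=1}^m\frac{\mathfrak p_\bullet}{\chi_{\rho_i}^{2}} .
\]
\end{theorem}

The case of one finite geodesic is close to \cite{Liu}. Our interest is mainly in $m\ge2$. In the notation of \cite{BBB}, let $\boldsymbol n=(n,n)$ and $\boldsymbol n_k=(n-kn^{2/3},n+kn^{2/3})$. For $|k|=o(n^{1/3})$ their directions differ by $(1+o(1))|k|n^{-1/3}/4$, while $\kappa(1/2)=8$ and $\chi_{1/2}^3=16n$. This gives the following.

\begin{corollary}\label{c:two}
For large $n$, uniformly over $1\le|k|\le(1-\epsilon)n^{1/3}$,
\[
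\frac{c}{k^2n^{2/3}}\le\PP\big(\0\in\Gamma_{-\boldsymbol n,\boldsymbol n}\cap\Gamma_{-\boldsymbol n_k,\boldsymbol n_k}\big)\le\frac{C}{k^2n^{2/3}} .
\]
If $|k|\to\infty$ and $|k|=o(n^{1/3})$, the probability is asymptotic to $2^{11/3}\mathfrak p_{\rm f}^2\,k^{-2}n^{-2/3}$. Both statements hold, with $\mathfrak p_{\rm s}$ in place of $\mathfrak p_{\rm f}$, for the semi-infinite geodesics from $-\boldsymbol n$ and $-\boldsymbol n_k$ aimed at $\0$.
\end{corollary}

Our last result sharpens \cite[Theorem 1.1]{BBB}.

\begin{theorem}\label{t:tree}
For each fixed $\rho$, the sequences $n^{2/3}\PP(D^\rho\ge n)$ and $n^{2/5}\PP(N^\rho\ge n)$ converge to positive finite limits.
\end{theorem}

\begin{remark}
We do not evaluate $\mathfrak p_\bullet$ or the limits in Theorem \ref{t:tree}. When two directions are at distance of order $n^{-1/3}$ we obtain the order of the probability but not the constant.
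\end{remark}

\subsection{Outline of the proofs}\label{s:outline}

\subsubsection{Clusters}
Theorems \ref{t:order} and \ref{t:exact} can be proved along subsequences. So we assume that each $\rho_i$ converges, and that each $n^{1/3}(\rho_i-\rho_{i+1})$ is either bounded or tends to infinity. The divergent gaps split the indices into $q$ \emph{clusters}. Choose a direction $\varrho_l$ from cluster $l$, and put $\varrho_0=1$, $\varrho_{q+1}=0$ and
\[
g_l=\varrho_l-\varrho_{l+1}\quad(0\le l\le q),\qquad g_*=\min_l g_l,\qquad \Pi=\prod_{l=1}^{q-1}g_l^{-2}.
\]
Thus $n^{1/3}g_*\to\infty$. Constants $c,C$ may depend on $\epsilon$, $m$ and the chosen sequence. Any other dependence is shown by a subscript.

\subsubsection{Visiting the origin and nearly visiting it}
Fix $\bullet\in\{{\rm f,s}\}$. For $h\ge0$ let $E^h$ be the event that each of the $m$ geodesics can be rerouted through $\0$ at a cost of at most $h$. Then $E^0$ is the event we want. The main step is this comparison.

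\begin{proposition}\label{p:main}
$\displaystyle\lim_{\theta\downarrow0}\limsup_{n\to\infty}\bigg|\frac{n^{2q/3}\,\PP(E^0)}{\kappa(\varrho_1,\dots,\varrho_q)}-\frac{\PP(E^{\theta n^{1/3}})}{\theta^{2q}}\bigg|=0$.
\end{proposition}

The event $E^{\theta n^{1/3}}$ is visible in the scaling limit, where different clusters are independent. Hence $\PP(E^0)$ factorises over the clusters, up to the factor $\kappa$. It then suffices to treat one cluster.

\begin{proposition}\label{p:cluster}
If $q=1$, then $\PP(E^0)\ge cn^{-2/3}$ for large $n$.
\end{proposition}

To prove Proposition \ref{p:main} we bound passage time increments by Busemann increments in nearby directions, which replaces $E^h$ by a random walk event $A^h$. This comparison is due to \cite{CP} and was applied to the midpoint problem in \cite{BBS20}; see also \cite{BBS21}. Ordinarily it loses a factor, since its failure probability must be made smaller than $\PP(E^0)$.

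We avoid the loss by writing the environment as a function of a finite array $X$ and an independent remainder. The event $A^h$ depends on $X$ alone, and passage time increments are Lipschitz in $X$. So conditioning on $A^0$ has a controlled effect on every estimate that holds with some room.

The construction combines known tools. These are the multi-line process of \cite{FS} and the invariance of multi-path passage times under row exchanges \cite{NY,DOV}. The SW and NE quadrants of $X$ are the finite representation of Busemann functions in \cite{BEMSS}. The description of suprema by independent exponentials has Brownian predecessors in \cite{BBO,FW}.

\paragraph{\textbf{Organisation of this paper}}
Section \ref{s:resample} constructs $X$ and Section \ref{s:array} studies $A^h$. Section \ref{s:compare} compares $A^h$ with $E^h$. Section \ref{s:proofs} proves the results on geodesics, and Section \ref{s:tree} those on sub-trees.

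\section{Resampling the environment near the origin}\label{s:resample}

\subsection{Profiles}
Let $z_x=(x,0)$ for $x\le0$ and $z_x=(x,-1)$ for $x>0$. The backward and forward \emph{profiles} are
\[
F_u(x)=T(u,z_x)-T(u,\0),\qquad H_v(x)=T(-z_{-x},v)-T(\0,v).
\]
As $-u$ and $v$ tend to infinity in a fixed direction $\sigma$, they converge a.s.\ to Busemann profiles $F^\sigma$ and $H^\sigma$. Along a down-right path, Busemann increments are independent. They are $\mathrm{Exp}(\sigma)$ on horizontal edges and $\mathrm{Exp}(1-\sigma)$ on vertical edges \cite[Theorem 4.2]{Sep}.

To $\Gamma_{u,v}$ we attach $S=F_u+H_v+\tau_{\0}$, and to $\Gamma_u^\rho$ we attach $S=F_u+H^\rho+\tau_{\0}$. A path avoiding $\0$ either enters row $0$ at a column $x>0$ or leaves it at a column $x<0$. The best such weight, minus the best weight of a path through $\0$, is $S(x)$. So if $S_i$ is attached to the $i$th geodesic, then up to a null set
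\[
E^h=\{S_i(x)\le h\text{ for all }x\ne0\text{ and all }i\}.
\]

\subsection{Exchanging two rows}
A \emph{row of rate $\alpha$} is a sequence $a=(a_x)$ of i.i.d.\ $\mathrm{Exp}(\alpha)$ variables. For any sequence write $a[y,x]=\sum_{z=y}^xa_z$ and $\|a\|=\sup_{y\le x}|a[y,x]|$. The map
\begin{equation}\label{e:burke}
(a,J,b)\mapsto(a',J',b')=\big(b+(a-J)^+,\ b+(J-a)^+,\ a\wedge J\big)
\end{equation}
is a volume preserving involution of $[0,\infty)^3$ with $a'+b'=a+b$ and $J'+b'=J+b$. It therefore preserves the density $e^{-\alpha a-\beta J-(\alpha+\beta)b}$ for all $\alpha,\beta\ge0$. This is the Burke property.

Let row $b$ lie directly above row $a$. To \emph{swap} them, start with some $J\ge0$ at the left end, apply \eqref{e:burke} in the form $(a_x,J_{x-1},b_x)\mapsto(a'_x,J_x,b'_x)$, and place $a'$ above $b'$. Then
\begin{equation}\label{e:sums}
a'[y,x]-a[y,x]=b[y,x]-b'[y,x]=J_x-J_{y-1}.
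\end{equation}
The swap is undone from the right, since for $y<x_0$
\begin{equation}\label{e:undo}
J_y=\max\Big\{J_{x_0}+(b'-a')[y+1,x_0],\ \max_{y<x\le x_0}\big(b'[y+1,x]-a'[y+1,x-1]\big)\Big\}.
\end{equation}

We also use paths that begin by running along a row from $-\infty$. Their weights are defined up to a common constant. By the law of large numbers, the resulting passage times are finite if the other rows involved have smaller means.

Suppose $a,b$ are independent rows of rates $\alpha<\beta$ that extend to $-\infty$. We then always take $J_x=\sup_{y\le x}(b[y,x]-a[y+1,x])$. With this choice $a'$ and $J$ are the horizontal and vertical increments, at row $b$, of the passage times from $-\infty$ in row $a$. By Burke's theorem (see \cite{FS}), $(a'_x)_{x\le x_0}$, $(b'_x)_{x\le x_0}$ and $J_{x_0}$ are independent, with rates $\alpha$, $\beta$ and $\beta-\alpha$. On $\Z$ the swap is a.s.\ invertible, by letting $x_0\to\infty$ in \eqref{e:undo}.

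\begin{lemma}\label{l:iso}
A swap preserves the largest weight of $k$ disjoint paths with given starting columns in the lower row and given final columns in the upper row.
\end{lemma}

\begin{proof}
Take one path, from column $y$ to column $x$. For $z\ge y-1$ put $\mu(z)=(a-b)[y,z]+J_z$, and for $z\ge y$ put $f(z)=a[y,z]-b[y,z-1]$. Then $\mu(z)=\mu(z-1)\vee f(z)$. The path that steps up at $z$ has weight $f(z)$ plus a constant. By \eqref{e:sums} the swap adds $\mu(y-1)+\mu(x)-\mu(z-1)-\mu(z)$ to this weight.

If $\mu(x)=\mu(y-1)$, nothing changes. Otherwise $\max_{[y,x]}f=\mu(x)$. Also $f(z)-\mu(z)+\mu(y-1)-\mu(z-1)\le0$, with equality at the first $z$ where $\mu$ increases. So the maximum is again unchanged.

For paths from $y_1<\dots<y_k$ to $x_1<\dots<x_k$, the up-steps range independently over the intervals $[y_i\vee(x_{i-1}+1),\,x_i\wedge(y_{i+1}-1)]$. The optimal weight is the sum of the one-path values of these intervals and of the terms $(a+b)[y_i,x_{i-1}]$. All of these are preserved.
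\end{proof}

\subsection{The lower half-plane}
Fix $1=\sigma_0>\sigma_1>\dots>\sigma_p>\sigma_{p+1}=0$. Stacks of rows are listed from bottom to top.

\begin{lemma}\label{l:lines}
The weights in $\{y\le-1\}$ can be constructed as a function of independent rows $I^1,\dots,I^p$ of rates $\sigma_1,\dots,\sigma_p$ and $Y^{-1},Y^{-2},\dots$ of rate $1$, so that the following hold a.s.
\begin{enumerate}
\item[(i)] Along row $-1$, the backward Busemann function of direction $\sigma_l$ has the increments of the passage times from $-\infty$ in $I^l$ to the top of the stack $I^l,\dots,I^1$.
\item[(ii)] Let $u=(y,t)$ with $t\le-1$, and let $x\ge y$. For all large $x'$,
\[
T(u,(x,-1))=\Lambda_{p+1}-\Lambda_p .
\]
Here $\Lambda_p$ is the largest weight of $p$ disjoint paths across the stack $Y^t,\dots,Y^{-1},I^p,\dots,I^1$ from the columns $y,\dots,y+p-1$ to the columns $x',\dots,x'+p-1$. Likewise $\Lambda_{p+1}$ refers to $p+1$ paths from $y,\dots,y+p$ to $x,x',\dots,x'+p-1$.
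\end{enumerate}
\end{lemma}

\begin{proof}
Take a stack $I^p_{t-1},\dots,I^1_{t-1},\tau^t$ of independent rows with rates $\sigma_p,\dots,\sigma_1,1$. Swap the top row downwards $p$ times. The result is a stack $Y^t,I^p_t,\dots,I^1_t$ of independent rows with rates $1,\sigma_p,\dots,\sigma_1$, and the operation is invertible. Starting from $I^l_{-1}=I^l$ and inverting it for $t=-1,-2,\dots$ produces independent rows $\tau^t$ of rate $1$. These are our weights. Moreover $(I^l_{t-1})_l$ is independent of $\tau^t,\dots,\tau^{-1}$.

(i) Let $\beta^l_t$ be the increments of the passage times from $-\infty$ in $I_t^l$ to the top of $I^l_t,\dots,I^1_t$. By Lemma \ref{l:iso}, the stack $I^l_{t-1},\dots,I^1_{t-1},\tau^t$ has the same passage times as a row of rate $1$ followed by $I^l_t,\dots,I^1_t$. That row has no effect on the increments when the starting point tends to $-\infty$. Hence $\beta^l_t$ is obtained from $\beta^l_{t-1}$ by last passage through $\tau^t$, as Busemann increments are. By \cite[Theorem 3.2]{FS}, $(\beta^l_{t-1})_l$ has the joint law of the Busemann increments along a row in the directions $\sigma_l$. So $(\tau,\beta)$ has the joint law of the weights and their Busemann increments. The latter are functions of the weights, which proves (i).

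(ii) By Lemma \ref{l:iso} we may compute $\Lambda_p$ and $\Lambda_{p+1}$ in the stack $I^p_{t-1},\dots,I^1_{t-1},\tau^t,\dots,\tau^{-1}$. Let $x_0=x\vee(y+p)$. For large $x'$, the $p$ paths that end near $x'$ cross from column $x_0$ to $x_0+1$ in the $p$ lowest rows. Otherwise one of them stays in rows of mean $1$ from then on, and the law of large numbers shows that the family loses an amount linear in $x'$.

The optimisation to the right of $x_0$ is therefore the same for $\Lambda_p$ and $\Lambda_{p+1}$. To the left, $p$ paths collect at most the total weight of the $p$ lowest rows in the columns $[y,x_0]$. The additional path can add at most $T(u,(x,-1))$. Both bounds are attained by letting the paths fill those rows in a staircase, with the additional path going straight up to $u$.
\end{proof}

\subsection{The array}
Let $X$ be an array on $\mathsf D_p$ with independent exponential entries, whose rates are \eqref{e:rates} with $\sigma$ in place of $\rho$. All corners now have weight $0$. Write $|X|=\sum_z|X_z|$.

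\begin{proposition}\label{p:rep}
The environment $\tau$ can be constructed as a function of $X$ and an independent random element $\mathcal R$, so that the following hold.
\begin{enumerate}
\item[(i)] For $k<p$, the variable $\sup_{x>0}(F^{\sigma_k}+H^{\sigma_{k+1}})(x)+\tau_{\0}$ is the largest $X$-weight of a path from $s_k$ to $-s_{k+1}$ passing SE of $\0$, minus the largest $X$-weight of such a path through $\0$. The same holds for $\sup_{x<0}(F^{\sigma_{k+1}}+H^{\sigma_k})(x)+\tau_{\0}$, with paths from $s_{k+1}$ to $-s_k$ passing NW of $\0$.
\item[(ii)] Keep $\mathcal R$ and replace $X$ by an array $X'$ that is independent of $\mathcal R$ and whose law is absolutely continuous with respect to that of $X$. Then a.s.\ $\tau_{\0}$ and each finite or Busemann profile change by at most $C_p|X-X'|$ in the supremum norm.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Lemma \ref{l:lines} to the lower half-plane and, after the reflection $z\mapsto-z$, to the upper one. Together with row $0$, the rows $I^l$ form a \emph{strip} of independent rows $-p,\dots,p$, where row $k$ has rate $\sigma_{|k|}$. In the strip, $F^{\sigma_l}$ is the profile from $-\infty$ in row $-l$, and $H^{\sigma_l}$ is the profile to $+\infty$ in row $l$.

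Column $0$ of the strip will be column $0$ of $X$. On the half-line $x\le-1$, swap row $-p$ upwards through the rows $-p+1,\dots,p-1$. The values $J_{-1}$ of these swaps form column $-1$ of $X$. Set aside the row that has travelled and row $p$. The remaining rows have rates $\sigma_{|k|}$, $|k|<p$. Repeat with them to obtain column $-2$, and so on. Treat $x\ge1$ by reflection. Let $\mathcal R$ consist of all leftover half-rows and all the rows $Y^t$. Burke's theorem gives the required laws and independence, and all steps are invertible.

(ii) The strip is recovered by a bounded number of inverse swaps. By \eqref{e:sums} and \eqref{e:undo}, its rows change by at most $C_p|X-X'|$ in $\|\cdot\|$. Each path in Lemma \ref{l:lines}(ii) uses one interval of each $I^l$, and the rows $Y^t$ are unchanged. So all passage times to row $-1$ from below change by at most $C_p|X-X'|$. The same then holds for passage times to row $0$, for forward profiles by symmetry, and for Busemann profiles by taking limits.

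(i) It suffices to prove the following claim and its reflection.
\begin{quote}
$(*)$ For $-l\le k<l$, the passage time in the strip from $-\infty$ in row $-l$ to $(-1,k)$ equals the passage time in $X$ from $s_l$ to $(-1,k)$, up to a constant depending only on $l$.
\end{quote}
For $l=p$ this says that the values $J_{-1}$ are vertical increments, which we know.

Let $l<p$, and consider the first round of swaps. Since \eqref{e:burke} is symmetric in $a$ and $J$, this round also consists of swaps of \emph{columns}. At each $x$, the column $J_{x-1}$ followed by the old column $x$ becomes the new column $x$ followed by $J_x$. By Lemma \ref{l:iso}, the column $J_{y-1}$ followed by the old columns $y,\dots,-1$ has the same passage times as the new columns $y,\dots,-1$ followed by $J_{-1}$.

Start in row $-l$ and let $y\to-\infty$. That row has the largest mean among the rows $-l,\dots,k$, and $J_{y-1}=o(|y|)$. So, up to a constant, the old passage time to $(-1,k)$ is the passage time from $-\infty$ through the new rows followed by column $-1$ of $X$. Induction on $p$ proves $(*)$.
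\end{proof}

\section{Last passage in the finite array}\label{s:array}

In this section $\varrho_1>\dots>\varrho_q$ are arbitrary points of $[\epsilon,1-\epsilon]$, and $g_l,g_*,\Pi$ are as in Section \ref{s:outline}. For $1\le i\le j\le q$ put $\nu_{ij}=g_{i-1}\wedge g_j$.

\begin{lemma}\label{l:prod}
For $0<t\le g_*$ we have $\prod_{i\le j}\min\{1,(t+\varrho_i-\varrho_j)/\nu_{ij}\}\asymp t^q\,\Pi^{1/2}$.
\end{lemma}

\begin{proof}
At the cost of constants, replace $g_0$ and $g_q$ by $1$, and $t+\varrho_i-\varrho_j$ by $\gamma_{ij}=\max\{t,g_i,\dots,g_{j-1}\}$. For $t<s\le1$, the intervals $[i,j]$ with $\gamma_{ij}<s\le\nu_{ij}$ are the blocks into which the gaps of size at least $s$ cut $\{1,\dots,q\}$. Hence
\[
\sum_{i\le j}\log^+\frac{\nu_{ij}}{\gamma_{ij}}=\int_t^1\big(1+\#\{1\le l<q:g_l\ge s\}\big)\frac{ds}s=\log\frac1t+\sum_{l=1}^{q-1}\log\frac{g_l}t.\qedhere
\]
\end{proof}

\subsection{The constant $\kappa$}

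\begin{lemma}\label{l:kappa}
We have $\kappa(\varrho_1,\dots,\varrho_q)\ge c\,\Pi$.
\end{lemma}

\begin{proof}
The open SE quadrant of $\mathsf D_q$ consists of the vertices $(q+1-j,-i)$, $i\le j$. Call their weights $\xi_{ij}$. They have rates $\varrho_i-\varrho_j$.

Fix $l$. Let $L(i)$ be the passage time from $s_l$ to $(0,-i)$, and $R(j)$ the passage time from $(q+1-j,0)$ to $-s_l$. For $1\le i\le l\le j\le q$, the Burke property shows that $L(i-1)-L(i)$ and $R(j+1)-R(j)$ are exponential with rates $\varrho_{i-1}-\varrho_l$ and $\varrho_l-\varrho_{j+1}$. With probability at least $1/2$, all these variables and their mirror images exceed $c$ times their means, for every $l$. This event does not involve the open SE and NW quadrants.

Consider a path that crosses the open SE quadrant from $(0,-i)$ to $(q+1-j,0)$. It is lighter than the best path through $\0$ by at least
\[
\big(L(0)-L(i)\big)+\big(R(q+1)-R(j)\big)-X_{\0}-\sum_{i'\le i,\ j'\ge j}\xi_{i'j'} .
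\]
Each of the two brackets is at least $X_{\0}$. On our event, the first three terms therefore add up to at least
\[
\frac{c}{(\varrho_{i-1}-\varrho_l)\wedge(\varrho_l-\varrho_{j+1})}\ge\frac c{\nu_{i'j'}+\varrho_{i'}-\varrho_{j'}}\qquad\text{for all }i'\le i,\ j'\ge j .
\]
So all geodesics visit $\0$ if in addition $\xi_{ij}\le c'/(\nu_{ij}+\varrho_i-\varrho_j)$ for all $i\le j$, and likewise in the NW quadrant. By Lemma \ref{l:prod} with $t=g_*$, these conditions have measure at least $c\,\Pi^{1/2}$ in each quadrant.
\end{proof}

\begin{proof}[Proof of \eqref{e:kappa}]
For $m=1$ let $\omega,a,b,\hat a,\hat b$ be the weights at $\0,-e_1,-e_2,e_1,e_2$. The geodesic visits $\0$ exactly when the SE and NW corner weights are below
\[
K=\omega+(a-b)^++(\hat b-\hat a)^+\quad\text{and}\quad K'=\omega+(b-a)^++(\hat a-\hat b)^+
\]
respectively. With $t=\rho/(1-\rho)$ we have $\EE(a-b)^+=t$ and $\EE(b-a)^+=1/t$. Thus $\kappa(\rho)=\EE KK'=(1+t)^2+(1+1/t)^2$, as claimed.

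For $m=2$ the four diagonal neighbours of $\0$ have rate $g=\rho_1-\rho_2$. Let $U,V$ be the weights at $(-1,-1)$ and $(1,1)$, and let $Q$ be the total weight on the two axes. If both geodesics visit $\0$, the weights at $(1,-1)$ and $(-1,1)$ are at most $Q$. Two of the four Lebesgue corners are then at most $U+O(Q)$, and the other two at most $V+O(Q)$.

If $U,V>Q$, the condition on $(1,-1)$ and $(-1,1)$ is exactly that their weights be below $K$ and $K'$. The four corners then range over intervals of lengths $U+O(Q)$, twice, and $V+O(Q)$, twice. Dominated convergence gives $\kappa(\rho_1,\rho_2)\sim g^2\,\EE[KK']\,\EE U^2\,\EE V^2\sim4\kappa(\rho_1)g^{-2}$.
\end{proof}

\subsection{The random walk event}
Let $0<\delta\le g_*/4$. Use Proposition \ref{p:rep} with $p=2q$, $\sigma_{2l-1}=\varrho_l+\delta$ and $\sigma_{2l}=\varrho_l-\delta$. Define
\[
\bar S_l=\begin{cases}F^{\varrho_l+\delta}+H^{\varrho_l-\delta}+\tau_{\0}&\text{on }x>0,\\ F^{\varrho_l-\delta}+H^{\varrho_l+\delta}+\tau_{\0}&\text{on }x<0,\end{cases}
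\qquad A^h=\{\bar S_l(x)\le h\text{ for all }x\neq0\text{ and all }l\}.
\]
By Proposition \ref{p:rep}(i), $A^h$ depends only on $X$.

The vertices $(\pm(p+1-2l),\pm(2l-1))$ have rate $2\delta$, and we call them \emph{large}. For each $l$ they are the corners of a rectangle $\mathsf R'_l$. The paths that define $\sup\bar S_l$ meet no other large vertices. All other vertices of positive rate are \emph{small}. Their rates are at least $g_*/2$. Let $\Sigma$ be their total weight.

\begin{proposition}\label{p:array}
\begin{enumerate}
\item[(i)] $\PP(A^0)\le C\delta^{2q}\Pi$, and $\PP(A^h)\le C(\delta h)^{2q}$ if $h\ge1/g_*$.
\item[(ii)] $\EE[\exp(\frac12\sum_z\lambda_zX_z)\mid A^h]\le C$ for $0\le h\le\infty$.
\item[(iii)] Let $\delta/g_*\to0$. Then $\PP(A^0)\sim(2\delta)^{2q}\kappa(\varrho_1,\dots,\varrho_q)$. If $\delta h=t>0$ is fixed, then $\PP(A^h)\to(1-e^{-2t})^{2q}$. Conditionally on either event, $\delta\Sigma\to0$ in probability, the large SE and NW weights are at most $h+\Sigma$, and the law of the large SW and NE weights is within $o(1)$ in total variation of that of independent $\mathrm{Exp}(2\delta)$ variables.
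\end{enumerate}
\end{proposition}

In particular $\kappa\asymp\Pi$, by (i), (iii) and Lemma \ref{l:kappa}.

\begin{proof}
(i) Let $\Theta=\sum\lambda_zX_z$, summed over the small vertices in the closed SW and NE quadrants. It has a Gamma law with bounded parameter. For $i\le j$ let $\xi_{ij}$ be the weight at $(p+1-2j,-(2i-1))$. Its rate is $2\delta+\varrho_i-\varrho_j$.

Take the best path from $s_{2i-1}$ to $-s_{2i}$ through $\0$. Reroute it along row $-(2i-1)$ and column $p+1-2j$, so that it collects $\xi_{ij}$. The vertices it loses are small, lie in the closed SW and NE quadrants, and have rates at least $(\sigma_{2i-2}-\sigma_{2i-1})\wedge(\sigma_{2i}-\sigma_{2j+1})\ge\nu_{ij}/2$. Therefore, on $A^h$,
\begin{equation}\label{e:constraint}
\xi_{ij}\le h+2\Theta/\nu_{ij}\qquad(i\le j),
\end{equation}
and the same holds in the NW quadrant. These weights are independent of each other and of $\Theta$. For $h=0$ apply Lemma \ref{l:prod} with $t=2\delta$. For $h\ge1/g_*$ use only the conditions with $i=j$.

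(ii) Let $d$ be the number of vertices with positive rate. Tilting by $\exp(\frac12\sum\lambda_zX_z)$ halves all rates. By homogeneity, $2X\in A^h$ implies $X\in A^h$. So
\[
\EE\big[e^{\frac12\sum\lambda_zX_z};A^h\big]=2^d\,\PP(2X\in A^h)\le2^d\,\PP(A^h).
\]

(iii) By (ii), $\delta\Sigma\to0$ conditionally on $A^h$. The supremum of $\bar S_l$ on $x>0$ is within $\Sigma$ of the large SE weight of $\mathsf R_l'$, and similarly on $x<0$. This gives the limit of $\PP(A^h)$ for $\delta h=t$, and the bound on the SE and NW weights.

Let $\tilde A^h$ be the event that, for each $l$, the geodesic across $\mathsf R_l'$ can be rerouted through $\0$ at a cost of at most $h$. This event does not involve the large SW and NE weights, and it also implies \eqref{e:constraint}. If all large SW and NE weights exceed $2\Theta/g_*$, then the optimal paths in Proposition \ref{p:rep}(i) use them, and $A^h$ is equivalent to $\tilde A^h$. Given $\Theta$, the contrary has probability at most $C\delta\Theta/g_*$, independently of the weights in \eqref{e:constraint}. So the bounds in (i) hold for $\PP(A^h\triangle\tilde A^h)$ with an extra factor $C\delta/g_*$. In view of Lemma \ref{l:kappa}, it remains only to show that $\PP(\tilde A^0)\sim(2\delta)^{2q}\kappa$.

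The event $\tilde A^0$ is a cone, and on it the large SE and NW weights are at most $2\Theta/g_*$. On this cone, the joint density of the relevant weights is squeezed between $(1\pm o(1))(2\delta)^{2q}$ times the density obtained by setting $\delta=0$ and multiplying all small rates by a common factor $1\mp o(1)$. By scaling, $\PP(\tilde A^0)\sim(2\delta)^{2q}\kappa'$. Here $\kappa'$ is defined like $\kappa$, but for the rectangles $\mathsf R_l'$ at $\delta=0$.

These rectangles differ from those defining $\kappa$ by the extra rows $y=\pm2l$ for $l<q$ and the extra columns $|x|=p+2-2l$ for $l>1$. We remove these one at a time. The lowest extra row $b$ lies directly above the bottom row $a$ of some $\mathsf R_k'$, and the two rows have the same length. Swap $a$ and $b$ from their second column onwards, taking the first entry of $b$ as the initial $J$. This preserves the measure by the Burke property, which in the last column is used with $\alpha=0$.

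Up to a constant, the passage times from the SW corner of $\mathsf R_k'$ to row $b$ are the partial sums of $a'$. So $a'$ can serve as the bottom row of $\mathsf R'_k$. Taller rectangles are unaffected by Lemma \ref{l:iso}, and shorter ones do not meet these rows. The extra row has thus left $\mathsf R_k'$. Repeating this, it leaves all the rectangles and can be integrated out. The other extra rows and columns are removed in the same way, so $\kappa'=\kappa$.
\end{proof}

\section{Comparison with Busemann functions}\label{s:compare}

We return to the sequence fixed in Section \ref{s:outline}. For $r_0\le r\le2\log n$, where $r_0$ is a large constant, put
\[
\delta=rn^{-1/3},\qquad W=c_0rn^{2/3},\qquad W'=C_0rn^{2/3}.
\]
The constants $c_0$ and $C_0$ are chosen below. We write $A^h_r$ to show the dependence of $A^h$ on $r$.

\subsection{The good event}
Call a pair $(F,H)$ \emph{admissible} for cluster $l$ under the following conditions. First, $F=F_u$, where $|u|\asymp n$ and the direction of $-u$ is within $3\delta/4$ of $\varrho_l$. Second, either $H=H_v$ with $v$ as for $-u$, or $H=H^\rho$ with $|\rho-\varrho_l|\le3\delta/4$. Our geodesics give admissible pairs if $r_0$ is large.

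\begin{lemma}\label{l:good}
Given boundedly many admissible pairs, there is a random variable $Z_r$ with
\[
\PP\big(Z_r>\tfrac12c_1r^2n^{1/3}\big)\le Ce^{-cr^2},
\]
which changes by at most $C|X-X'|$ under any resampling as in Proposition \ref{p:rep}(ii). On $\cG_r=\{Z_r\le c_1r^2n^{1/3}\}$, each pair and its sum $S=F+H+\tau_{\0}$ satisfy:
\begin{enumerate}
\item[(a)] On $[-W,W]$, the functions $F-F^{\varrho_l+\delta}$ and $H-H^{\varrho_l-\delta}$ are non-decreasing, and $F-F^{\varrho_l-\delta}$ and $H-H^{\varrho_l+\delta}$ are non-increasing. In particular $\bar S_l\le S$ there.
\item[(b)] $\bar S_l(x)\le0$ for $|x|>W$, and $S(x)\le0$ for $|x|>W'$.
\item[(c)] $S\le Cr^2n^{1/3}$ everywhere, and $S\ge-Cr^2n^{1/3}$ on $[-W,W]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u'$ be SW of $u$ and put $\Delta=F_u-F_{u'}$. The geodesic from $u'$ to $z_x$ passes on one side of $u$. So it meets every path from $u$ to $z_{x'}$, either for all $x'<x$ or for all $x'>x$. Exchanging initial segments gives $\Delta(x')\le\Delta(x)$ for those $x'$. Hence $\Delta(x_2)\ge\Delta(x_1)\wedge\Delta(x_3)$ whenever $x_1<x_2<x_3$. This persists when $F_{u'}$, or both profiles, are Busemann profiles. Consequently, for $x<x'$,
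\begin{equation}\label{e:unimodal}
\Delta(x)<\Delta(x')\ \Longrightarrow\ \Delta\text{ is non-decreasing on }(-\infty,x].
\end{equation}
The mirror statement holds too, and both hold for forward profiles.

By \cite{LR}, for $v$ with direction bounded away from the axes and $s\le|v|^{2/3}$,
\begin{equation}\label{e:LR}
\PP\big(|T(\0,v)-(\sqrt{v_1}+\sqrt{v_2})^2|\ge s|v|^{1/3}\big)\le Ce^{-cs}.
\end{equation}
If $-u$ has direction $\rho$, the centring that this gives for $F_u(x)$ is $x/\rho-\beta x^2/n+O(r^3)$ for $|x|\le W'$, with $c\le\beta\le C$. Let $Z_r$ be the largest of the following quantities:
\begin{itemize}
\item $\tau_{\0}$;
\item $|F_u(x)-x/\rho+\beta x^2/n|$, for the given $F_u$ and $|x|\in\{W,2W,W'/2,W'\}$;
\item $\sup_x(|F^\sigma(x)-x/\sigma|-\delta|x|/100)$, for $\sigma=\varrho_l\pm\delta$ and $\sigma=\varrho_l\pm2\delta$;
\item their analogues for forward profiles, with the sign of the linear term reversed, including the Busemann profiles among the given pairs.
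\end{itemize}
The Lipschitz property is Proposition \ref{p:rep}(ii). For any $c_1>0$, the tail bound follows from \eqref{e:LR} and the exponential maximal inequality for random walks, which bounds the probability that a supremum above exceeds $t$ by $Ce^{-c\delta t}$.

Choose $c_0$ small, $C_0$ large, and then $c_1$ small. For $\Delta=F-F^{\varrho_l+\delta}$ we have on $\cG_r$
\[
\Delta(2W)-\Delta(W)\ge W\delta/4-CW^2/n-6W\delta/100-4Z_r>0 .
\]
By \eqref{e:unimodal}, $\Delta$ is non-decreasing on $(-\infty,W]$. The other three functions in (a) are handled in the same way, and are monotone on $(-\infty,W]$ or on $[-W,\infty)$. This proves (a). The first part of (b) follows from $\bar S_l(x)\le-\delta|x|+3Z_r$.

For $\Delta=F-F^{\varrho_l+2\delta}$ we have $\Delta(W')-\Delta(W'/2)\le C\delta W'-cW'^2/n+4Z_r<0$. So this $\Delta$ is non-increasing on $[W',\infty)$, as is $H-H^{\varrho_l+\delta}$. Thus for $x>W'$ the increment $S(x)-S(W')$ is at most that of $F^{\varrho_l+2\delta}+H^{\varrho_l+\delta}$, and
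\[
S(x)\le-cW'^2/n+C\delta W'+CZ_r-\delta(x-W')/2<0 .
\]
The case $x<-W'$ is symmetric. Finally, (c) follows from (b), the bound $S\ge\bar S_l$ on $[-W,W]$, and the bound $S\le F^{\varrho_l-\delta}+H^{\varrho_l+\delta}+\tau_{\0}$ on $x>0$ with its mirror image.
\end{proof}

\subsection{The upper bound}
From now on $h$ is either $0$ or $\theta n^{1/3}$, with $\theta\in(0,1]$ fixed. Set $\pi_0=n^{-2q/3}\Pi$ in the first case and $\pi_h=\theta^{2q}$ in the second.

\begin{proposition}\label{p:tail}
For each fixed $r\ge r_0$ and all large $n$,
\[
\PP(A_r^h)\le Cr^{2q}\pi_h,\qquad \PP\big((E^h\cup A_r^h)\setminus\cG_r\big)\le Ce^{-cr^2}\pi_h .
\]
Moreover $E^h\cap\cG_r\subset A^h_r$. In particular $\PP(E^0)\le C\pi_0$.
\end{proposition}

\begin{proof}
We treat all $r\le2\log n$. The condition $\delta\le g_*/4$ may then fail. So we go through the clusters in order, keeping the first one and each one at distance at least $4\delta$ from the last one kept. We define $A_r^h$ using the kept clusters. For fixed $r$ and large $n$, all are kept. Lemma \ref{l:good}(a),(b) gives $E^h\cap\cG_r\subset A_r^h$.

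Proposition \ref{p:array}(i) gives $\PP(A_r^h)\le Cr^{2q}\pi_h$ even if some clusters are discarded. Indeed, a discarded cluster $l$ has $g_{l-1}<4\delta$. The missing factor is $(\delta/g_{l-1})^2$ or $(\delta h)^2$, and is bounded below because $hg_*\ge1$ for $h>0$ and large $n$.

Let $X$ have the law conditioned on $A_r^h$, let $X'$ be unconditioned, and use the same $\mathcal R$ for both. All rates are at least $2\delta$. So Proposition \ref{p:array}(ii) shows that $C|X-X'|\le\frac18c_1r^2n^{1/3}$ outside an event of probability $Ce^{-cr^3}$. By Lemma \ref{l:good},
\[
\PP(\cG_r^c\mid A_r^h)\le Ce^{-cr^2},\qquad \PP(\cG_{r/2}^c\mid A_r^h)\le Ce^{-cr^2},
\]
the latter for $r\ge2r_0$. It follows that $\PP(E^h\cap\cG_{r'}\setminus\cG_{r'/2})\le Cr'^{2q}e^{-cr'^2}\pi_h$. Sum this over $r'=2r,4r,\dots$ up to the first value exceeding $\log n$. For that value $\PP(\cG_{r'}^c)\le Ce^{-c\log^2n}=o(\pi_h)$.
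\end{proof}

\subsection{Equality of profiles near the origin}
Fix $r$ and a small $\eta>0$. Let $w$ be an even integer with $w\sim\eta n^{2/3}$. Let $\cF$ be the event that $F^{\varrho_l+\delta}=F^{\varrho_l-\delta}$ and $H^{\varrho_l+\delta}=H^{\varrho_l-\delta}$ on $[-w,w]$ for every $l$. By Lemma \ref{l:good}(a), on $\cG_r\cap\cF$ every admissible profile agrees with these on $[-w,w]$.

\begin{lemma}\label{l:flat}
We have $\limsup_n\PP(\cF^c\mid A_r^h)\le Cr^2\sqrt\eta$. The same bound holds without conditioning.
\end{lemma}

\begin{proof}
By symmetry we consider only backward profiles. The \emph{oscillation} of a row is the largest absolute value of its centred sums over subintervals of $[-2w,2w]$. Let $O$ be the largest oscillation of a row of the strip, and $O_{\mathcal R}$ that of a half-row in $\mathcal R$.

Consider an inverse swap that uses an entry $J_{-1}$ of $X$ with rate $\lambda$. By \eqref{e:undo}, the range of $J$ on $[-2w-1,-1]$ is at most
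\[
C\big(\mathrm{osc}(a')+\mathrm{osc}(b')+1\big)+\min\{J_{-1},C\lambda w\}.
\]
Use $J_{-1}$ for small vertices and $C\lambda w$ for large ones. Then \eqref{e:sums} gives
\begin{equation}\label{e:osc}
O\le C(O_{\mathcal R}+\Sigma+\delta w+1).
\end{equation}
Here $O_{\mathcal R}$ is independent of $X$ and $\EE O_{\mathcal R}\le C\sqrt w$.

Let $a$ and $b$ be the rows $-2l$ and $-(2l-1)$ of the strip, and let $J$ now refer to their swap on $\Z$. By $(*)$, $J_{-1}$ is within $\Sigma$ of the large SW weight of $\mathsf R'_l$. We have $J_x=b_x$ when $J_{x-1}<a_x$, and $J_x-J_{x-1}=b_x-a_x$ otherwise. So if $J_{x-1}<a_x$ for some $x\in(-2w,w]$, then $J_{-1}\le C(O+\delta w+1)$. By \eqref{e:osc} and Proposition \ref{p:array}(iii), this has conditional probability at most
\[
C\delta(\sqrt w+\delta w)+o(1)\le Cr^2\sqrt\eta+o(1).
\]
Otherwise $a'=b$ on $(-2w,w]$. The passage times from $-\infty$ in rows $a$ and $b$ then differ by a constant along row $b$ on $[-2w,w]$.

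It remains to show that, with probability tending to one, no optimal path from either source to any $z_x$, $|x|\le w$, leaves row $b$ at a column $y<-2w$. There is a tight sequence $K_n$ such that, for all $s\ge w$, all centred sums of rows of the strip over subintervals of $[-s,s]$ are at most $K_nsn^{-1/3}$ in absolute value. Without conditioning this follows from a maximal inequality. It survives the conditioning, because resampling moves the rows by $O(n^{1/3})$ in $\|\cdot\|$.

The rows between $b$ and $z_x$ have means smaller than that of $b$ by at least $g_*/2$. So staying in $b$ until column $x$, instead of leaving at $y$, gains at least $g_*|y|/4-CK_n|y|n^{-1/3}-C$. With probability tending to one this is positive for all $y<-2w$, since $n^{1/3}g_*\to\infty$.
\end{proof}

\section{Asymptotics for geodesic intersections}\label{s:proofs}

\subsection{The scaling limit}
We use two facts. First, let $v\in\cL_{2n}$ have a direction $\rho$ that converges in $(0,1)$, and write $\chi=\chi_\rho$. By \cite[Corollary 6.1]{DNV},
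\begin{equation}\label{e:airy}
\chi^{-1}\Big(T\big(\0,v+2\rho^2\chi^2x\,e_1\big)-(\sqrt{v_1}+\sqrt{v_2})^2-2\rho\chi^2x\Big)\Rightarrow\fA(x)
\end{equation}
uniformly on compact sets. Second, on any compact interval the law of the increments of $\fA$ is at most a constant times the law of a Brownian motion with variance $2$ and a suitable constant drift. This is \cite[Corollary 1.2]{Dau} together with the stationarity of $\fA(x)+x^2$.

\begin{lemma}\label{l:limit}
For each $i$, $\chi_{\rho_i}^{-1}S_i(2\rho_i^2\chi_{\rho_i}^2x)\Rightarrow\mathfrak S_\bullet(x)-\mathfrak S_\bullet(0)$ uniformly on compact sets. In every joint subsequential limit, the different clusters are independent.
\end{lemma}

\begin{proof}
Apart from $\tau_{\0}$, backward and forward profiles depend on disjoint sets of weights. Passage times to row $0$ dominate those to row $-1$ and have the same limit, so the two rows are interchangeable. The convergence now follows from \eqref{e:airy} and Donsker's theorem. For independence it is enough to consider finitely many points $x$.

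For finite profiles we use the slow decorrelation argument of \cite{CFP}. Choose $\zeta\to0$ with $\zeta n^{1/3}g_*\to\infty$. Let $v=n_{\rho_i}$, let $|z|=O(n^{2/3})$, and put $z'=z-\zeta v$. Then $T(-v,z)\ge T(-v,z')+T(z',z)-\tau_{z'}$. The centrings of the two sides differ by $o(n^{1/3})$, and $T(z',z)$ fluctuates by $o(n^{1/3})$. The centred and rescaled versions of $T(-v,z)$ and $T(-v,z')$ have the same limit law, so their difference tends to $0$ in probability.

For any $K\to\infty$, the geodesic from $-v$ to $z'$ stays within $Kn^{2/3}$ of the straight segment with probability tending to one \cite[Proposition 2.1]{BBB}. If $K=o(\zeta n^{1/3}g_*)$, these tubes are disjoint for different clusters, which gives independence.

For Busemann profiles use Lemma \ref{l:lines}(i), with the distinct $\rho_i$ as parameters. The profile of $\rho_i$ arises by last passage through rows of its own cluster, followed by rows of earlier clusters. By \eqref{e:sums}, each of the latter changes a given increment by a difference of two exponential variables with mean $O(1/g_*)=o(n^{1/3})$. Up to this error, different clusters depend on different rows.
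\end{proof}

\subsection{Proof of Proposition \ref{p:main}}
Fix $r$, then $\eta$, then $\theta$, and let $n\to\infty$. Write $\PP^h=\PP(\cdot\mid A_r^h)$, and put
\[
M=\max_i\max_{w<|x|\le W'}S_i(x),\qquad \mathrm{err}=e^{-cr^2}+r^{2q+2}\sqrt\eta .
\]
On $A_r^h\cap\cG_r\cap\cF$ we have $S_i\le h$ for $0<|x|\le w$ and $S_i\le0$ for $|x|>W'$. On that event, $E^h$ is therefore equivalent to $M\le h$. By Proposition \ref{p:tail} and Lemma \ref{l:flat}, for both values of $h$ and large $n$,
\begin{equation}\label{e:split}
\big|\PP(E^h)-\PP(A_r^h)\,\PP^h(M\le h)\big|\le C\,\mathrm{err}\cdot\pi_h .
\end{equation}
From now on $h=\theta n^{1/3}$. Insert Proposition \ref{p:array}(iii) into \eqref{e:split}, and use $\kappa\ge c\,\Pi$:
\begin{align}
n^{2q/3}\,\PP(E^0)/\kappa&=(2r)^{2q}\,\PP^0(M\le0)+O(\mathrm{err})+o(1),\label{e:zero}\\
\theta^{-2q}\,\PP(E^h)&=(2r)^{2q}\,\PP^h(M\le h)+O(\mathrm{err})+O_r(\theta)+o(1).\label{e:h}
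\end{align}

By Proposition \ref{p:array}(iii), the arrays under $\PP^0$ and $\PP^h$ can be coupled so that $|X-X'|\le(2q+1)h$ with probability tending to one. With a common $\mathcal R$, the two values of $M$ then differ by at most $Ch$. Hence, for a constant $C'$,
\begin{equation}\label{e:couple}
\big|\PP^0(M\le0)-\PP^h(M\le h)\big|\le\PP^h(|M|\le C'h)+o(1).
\end{equation}
We claim that
\begin{equation}\label{e:twin}
\limsup_n\PP\Big(\max_i\max_{0<|x|\le w}S_i(x)\le h,\ |M|\le C'h\Big)\le C_{r,\eta}\,\theta^{2q+1}.
\end{equation}
A two-sided Brownian motion with drift stays below $\theta$ on $[-\eta/2,\eta/2]$ with probability at most $C_\eta\theta^2$. Given its path on that interval, its maxima over $[\eta,C_0r]$ and over $[-C_0r,-\eta]$ have densities bounded by $C_\eta$. By Lemma \ref{l:limit} and the Brownian comparison, an index $i$ attaining $M$ thus contributes a factor $C_{r,\eta}\theta^3$. One index from each other cluster contributes an independent factor $C_\eta\theta^2$. A union bound over $i$ proves \eqref{e:twin}.

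The event in \eqref{e:twin} contains $A_r^h\cap\cG_r\cap\cF\cap\{|M|\le C'h\}$. Since $\PP(A_r^h)\ge c(r\theta)^{2q}$ for small $\theta$, we obtain
\[
(2r)^{2q}\,\PP^h(|M|\le C'h)\le C\,\mathrm{err}+C_{r,\eta}\theta+o(1).
\]
Together with \eqref{e:zero}--\eqref{e:couple}, this bounds the $\limsup$ in Proposition \ref{p:main} by $C\,\mathrm{err}+C_{r,\eta}\theta$. Let $\theta\to0$, then $\eta\to0$, then $r\to\infty$.\qed

\subsection{Proof of Proposition \ref{p:cluster}}
Let $\Gamma_i^z$ be the $i$th geodesic with its finite endpoints translated by $ze_1$. Let $\mathcal C$ be the event that all the geodesics $\Gamma_i^1$ and $\Gamma_i^w$ enter row $0$ at one vertex $(z^*,0)$ with $1\le z^*\le w$. Geodesics are ordered, so on $\mathcal C$ every $\Gamma_i^{z^*}$ also visits $(z^*,0)$. Translation invariance gives $w\,\PP(E^0)\ge\PP(\mathcal C)$. It suffices to show $\PP(\mathcal C)\ge c$.

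Define $\cG_r$ using these $2m$ geodesics, and fix $r$ and $\eta$ so that $\PP(\cG_r\cap\cF)\ge3/4$. Each geodesic enters row $0$ at the maximiser of
\[
f(x)=T(u,(x,-1))+T((x,0),v),
\]
where the last term is a Busemann function in the semi-infinite case. On $\cG_r\cap\cF$, the functions $f$ of the different geodesics agree on $[1,w]$ up to constants. By Lemma \ref{l:good}(c), each satisfies $f\le f(w/2)+Cr^2n^{1/3}$. We shall raise all of them near $w/2$.

Use Lemma \ref{l:lines} with $p=1$ and $\sigma_1=\varrho_1+\delta$. Let $\mathbf I$ be the partial sum process of $I=I^1$. Decompose the two paths in part (ii) according to the columns $y<y'$ at which they enter the top row, and let $x'\to\infty$. This gives
\begin{equation}\label{e:two}
T(u,(x,-1))=\mathbf I(x)+\max_{y\le x<y'}\Psi(y,y')+\text{const},
\end{equation}
where $\Psi(y,y')=\Lambda(y,y')-\mathbf I(y-1)-\mathbf I(y'-1)$ and $\Lambda$ depends only on $u$ and the rows $Y^t$. The maximum is attained by the law of large numbers, and the values of $\Psi$ are a.s.\ distinct. On $\cG_r\cap\cF$ the maximum in \eqref{e:two} is constant on $[1,w]$. It is therefore attained at a single pair with $y\le1$ and $y'>w$.

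Let $U=I[1,w/2]/I[1,w]$. This is a $\mathrm{Beta}(w/2,w/2)$ variable. It is independent of $I[1,w]$, of the proportions within each half, and of all other weights of $I$. Replace $U$ by an independent copy $U'$, which preserves the law of the environment. If $U'>U$, this adds to $\mathbf I$ a function $\varphi\ge0$ that vanishes outside $(0,w)$, with $\varphi(w/2)=(U'-U)I[1,w]$.

No value of $\Psi$ increases, and its value at the optimal pair is unchanged. Thus, up to an additive constant, the new $f$ is at most $f+\varphi$, with equality on $[1,w]$. If $\varphi(w/2)>Cr^2n^{1/3}$, all the new functions have a common maximiser in $[1,w]$, so the new environment lies in $\mathcal C$.

Finally, $\sqrt w\,(U-1/2)$ has a Gaussian limit and $I[1,w]\asymp w\asymp n^{2/3}$ with high probability. Since $U'$ is independent of the original environment, the event $\cG_r\cap\cF\cap\{\varphi(w/2)>Cr^2n^{1/3}\}$ has probability bounded below.\qed

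\subsection{Proof of Theorems \ref{t:order} and \ref{t:exact} for geodesics}
Let $E^h_l$ be the event $E^h$ for cluster $l$ alone. For $h=\theta n^{1/3}$ we have $\PP(E^h)-\prod_l\PP(E^h_l)\to0$. Indeed, Lemma \ref{l:good}(b) restricts $x$ to $[-W',W']$ at a cost of $Ce^{-cr^2}$. Lemma \ref{l:limit} then applies, because the limiting maxima have no atom at $\theta$.

Apply Proposition \ref{p:main} to the whole family and to each cluster. By Propositions \ref{p:tail} and \ref{p:cluster}, $\PP(E_l^0)\asymp n^{-2/3}$. We conclude that
\begin{equation}\label{e:factor}
\PP(E^0)\sim\kappa(\varrho_1,\dots,\varrho_q)\prod_{l=1}^q\frac{\PP(E_l^0)}{\kappa(\varrho_l)}\asymp n^{-2q/3}\,\Pi .
\end{equation}
Along our sequence, the right side is comparable to $n^{-2/3}\prod_i(1+n^{1/3}(\rho_i-\rho_{i+1}))^{-2}$. Every sequence of configurations has a subsequence of the kind considered. This proves Theorem \ref{t:order} for $\bullet\in\{{\rm f,s}\}$, with uniform constants.

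For a single geodesic let $\hat\chi=\lim n^{-1/3}\chi_\rho$. The same truncation gives
\[
\PP(E^{\theta n^{1/3}})\to\PP\big(\sup\mathfrak S_\bullet\le\mathfrak S_\bullet(0)+\theta/\hat\chi\big).
\]
Proposition \ref{p:main} now shows that $\mathfrak p_\bullet$ exists and that $n^{2/3}\PP(E^0)/\kappa(\rho)\to\mathfrak p_\bullet/\hat\chi^2$. This limit is positive and finite by Theorem \ref{t:order}. Inserting it in \eqref{e:factor}, with $q=m$, proves Theorem \ref{t:exact}.\qed

\section{Depth and volume of the backward sub-tree}\label{s:tree}

For a direction $\varrho$ put $S_u=F_u+H^\varrho+\tau_{\0}$. Given a set $\mathcal U$ of vertices $u\le\0$ and an integer $R$, redefine
\[
E^h=\Big\{\text{at least $R$ vertices $u\in\mathcal U$ satisfy }\sup_{x\ne0}S_u(x)\le h\Big\}.
\]
We need two cases. For the depth, $\mathcal U\subset\cL_{-2n}$ consists of all such vertices and $R=1$, so that $E^0=\{D^\varrho\ge2n\}$. For the volume, $\mathcal U$ consists of those on $\cL_{-t}$ with $\zeta n\le t\le n/\zeta$, and $R=\lceil an^{5/3}\rceil$. Here $a>0$ and $\zeta\in(0,1/2)$ are fixed, and constants may depend on them.

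On each anti-diagonal that meets $\mathcal U$, let $u^\pm$ be the vertices for which the direction of $-u^\pm$ is closest to $\varrho\pm\delta/2$. Call the vertices between them \emph{central}. Define $Z_r$ and $\cG_r$ using all the pairs $(F_{u^\pm},H^\varrho)$.

In the volume case there are unboundedly many pairs, but the tail bound for $Z_r$ still holds. By \cite[Theorem 4.2]{BGZ}, \eqref{e:LR} holds simultaneously for all paths from the first third to the last third of a parallelogram of length of order $n$ and width of order $n^{2/3}$. We need only $O(r)$ such parallelograms.

By path crossing, $F_{u'}-F_u$ is non-decreasing when $u'$ lies to the right of $u$ on an anti-diagonal. So on $\cG_r$ the conclusions of Lemma \ref{l:good} hold for every central $u$. For every other $u$, the choice of $c_0$ and $c_1$ gives
\[
\sup_{x\ne0}S_u(x)\ge S_{u^-}(W)\wedge S_{u^+}(-W)\ge W\delta/4-CW^2/n-W\delta/100-3Z_r\ge cr^2n^{1/3}>h .
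\]
Therefore $E^h\cap\cG_r\subset A_r^h$. This is the only property of $E^h$ used in Proposition \ref{p:tail}, which thus remains valid.

\subsection{Proof of Theorem \ref{t:order} for the depth}
The lower bound follows from $\mathcal E^{\rm s}_\rho\subset\mathcal E^{\rm d}_\rho$. For the upper bound, apply the construction above to one direction $\varrho_l$ from each cluster. Proposition \ref{p:tail} gives $\PP(\bigcap_l\mathcal E^{\rm d}_{\varrho_l})\le C\pi_0$.\qed

\subsection{Proof of Theorem \ref{t:tree}}
Fix $\varrho$, so that $q=1$. We first show that $n^{2/3}\PP(E^0)$ converges in both cases. Let $M$ be the $R$th smallest of the numbers $\max_{w<|x|\le W'}S_u(x)$, as $u$ ranges over the central vertices. For large $r$ there are at least $2R$ of these. As before, $M$ is Lipschitz in $X$, and on $A_r^h\cap\cG_r\cap\cF$ the event $E^h$ is equivalent to $M\le h$. So \eqref{e:split}--\eqref{e:couple} hold.

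In a fixed direction, the rescaled passage times converge in law, uniformly on compact sets, to the directed landscape, which is continuous \cite[Theorem 1.7]{DV}. Hence the field $(u,x)\mapsto n^{-1/3}(F_u(x)-x/\varrho)$ has a continuous limit. The rescaled $H^\varrho$ converges to an independent Brownian motion. The rescaled central region is compact and connected, so the minimum and the quantiles of a continuous function on it depend continuously on the function. Thus $n^{-1/3}M$ converges in law, jointly with the profiles.

In the limit, consider the increments of the Brownian motion from $\eta/2$ to $\eta$ and from $-\eta/2$ to $-\eta$. Adding $s$ to both, with the increments further out kept fixed, adds $s$ to the limit of $n^{-1/3}M$. So this limit has a density bounded by $C_\eta$, conditionally on the backward field and on the Brownian motion on $[-\eta/2,\eta/2]$. This proves \eqref{e:twin}, with $S_{-n_\varrho}$ in place of the $S_i$. The rest of the proof of Proposition \ref{p:main} is unchanged.

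On $\cG_r$, the event $E^h$ is decided by the $R$th smallest of the numbers $\max_{0<|x|\le W'}S_u(x)$ over central $u$. After rescaling, this variable also converges in law. Letting $r\to\infty$ through the integers, we see that $\PP(E^{\theta n^{1/3}})$ converges for all but countably many $\theta$. By Proposition \ref{p:main}, $n^{2/3}\PP(E^0)$ converges.

For the depth, this proves convergence along even integers, and odd integers follow by monotonicity. The limit is positive and finite by Theorem \ref{t:order}.

For the volume, let $\underline\Phi(a)$ and $\overline\Phi(a)$ be the lower and upper limits of $n^{2/3}\PP(N^\varrho\ge an^{5/3})$. By monotonicity in $n$, both are of the form $a^{-2/5}$ times a constant. They are positive and finite by \cite[Theorem 1.1(ii)]{BBB}. By translation invariance, each $\cL_{-t}$ contains on average exactly one vertex of the sub-tree. For $a<1$, Markov's inequality therefore gives
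\[
\PP(N^\varrho\ge n^{5/3})\le\PP(E^0)+\PP(D^\varrho>n/\zeta)+\frac{\zeta n+1}{(1-a)n^{5/3}} .
\]
Since $E^0\subset\{N^\varrho\ge an^{5/3}\}$ and $n^{2/3}\PP(E^0)$ converges, we obtain
\[
\overline\Phi(1)\le\underline\Phi(a)+C\zeta^{2/3}+\frac{\zeta}{1-a},
\]
with $C$ independent of $a$ and $\zeta$. Let $\zeta\to0$ and then $a\to1$. This gives $\overline\Phi(1)=\underline\Phi(1)$, and monotonicity of the tail completes the proof.\qed

\begin{thebibliography}{99}
\bibitem{BBB} M. Bal\'azs, R. Basu and S. Bhattacharjee, Geodesic trees in last passage percolation and some related problems, arXiv:2308.07312.
\bibitem{BBDH} M. Bal\'azs, S. Bhattacharjee, K. Das and D. Harper, Road layout in the KPZ class, arXiv:2403.16268.
\bibitem{BBS20} M. Bal\'azs, O. Busani and T. Sepp\"al\"ainen, Non-existence of bi-infinite geodesics in the exponential corner growth model, Forum Math. Sigma 8 (2020).
\bibitem{BBS21} M. Bal\'azs, O. Busani and T. Sepp\"al\"ainen, Local stationarity in exponential last-passage percolation, Probab. Theory Related Fields 180 (2021).
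\bibitem{BB} R. Basu and M. Bhatia, Small deviation estimates and small ball probabilities for geodesics in last passage percolation, arXiv:2101.01717.
\bibitem{BGZ} R. Basu, S. Ganguly and L. Zhang, Temporal correlation in last passage percolation with flat initial condition via Brownian comparison, Comm. Math. Phys. 383 (2021).
\bibitem{BEMSS} E. Bates, E. Emrah, J. Martin, T. Sepp\"al\"ainen and E. Sorensen, Permutation invariance in last-passage percolation and the distribution of the Busemann process, arXiv:2506.12641.
\bibitem{BKS} I. Benjamini, G. Kalai and O. Schramm, First passage percolation has sublinear distance variance, Ann. Probab. 31 (2003).
\bibitem{BBO} P. Biane, P. Bougerol and N. O'Connell, Continuous crystal and Duistermaat--Heckman measure for Coxeter groups, Adv. Math. 221 (2009).
\bibitem{CP} E. Cator and L. P. R. Pimentel, On the local fluctuations of last-passage percolation models, Stochastic Process. Appl. 125 (2015).
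\bibitem{CFP} I. Corwin, P. L. Ferrari and S. P\'ech\'e, Universality of slow decorrelation in KPZ growth, Ann. Inst. Henri Poincar\'e Probab. Stat. 48 (2012).
\bibitem{Dau} D. Dauvergne, Wiener densities for the Airy line ensemble, arXiv:2302.00097.
\bibitem{DNV} D. Dauvergne, M. Nica and B. Vir\'ag, Uniform convergence to the Airy line ensemble, arXiv:1907.10160.
\bibitem{DOV} D. Dauvergne, J. Ortmann and B. Vir\'ag, The directed landscape, Acta Math. 229 (2022).
\bibitem{DV} D. Dauvergne and B. Vir\'ag, The scaling limit of the longest increasing subsequence, arXiv:2104.08210.
\bibitem{FS} W.-T. L. Fan and T. Sepp\"al\"ainen, Joint distribution of Busemann functions in the exactly solvable corner growth model, Probab. Math. Phys. 1 (2020).
\bibitem{FP} P. A. Ferrari and L. P. R. Pimentel, Competition interfaces and second class particles, Ann. Probab. 33 (2005).
\bibitem{FW} W. FitzGerald and J. Warren, Point-to-line last passage percolation and the invariant measure of a system of reflecting Brownian motions, Probab. Theory Related Fields 178 (2020).
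\bibitem{GQX} Y. Gu, J. Quastel and T. Xian, Height function covariance and point-to-line coalescence in the directed landscape, arXiv:2611.33444.
\bibitem{LR} M. Ledoux and B. Rider, Small deviations for beta ensembles, Electron. J. Probab. 15 (2010).
\bibitem{Liu} Z. Liu, One-point distribution of the geodesic in directed last passage percolation, arXiv:2105.15150.
\bibitem{MSZ} J. B. Martin, A. Sly and L. Zhang, Convergence of the environment seen from geodesics in exponential last-passage percolation, arXiv:2106.05242.
\bibitem{NY} M. Noumi and Y. Yamada, Tropical Robinson--Schensted--Knuth correspondence and birational Weyl group actions, Adv. Stud. Pure Math. 40 (2004).
\bibitem{Sep} T. Sepp\"al\"ainen, The corner growth model with exponential weights, in Random Growth Models, Proc. Sympos. Appl. Math. 75, AMS (2018).
\end{thebibliography}

\end{document}
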